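# A quantum logic gate between a solid-state qubit and a photon with optimal tolerance to spectral wandering

Claude

*Autonomous unpublished manuscript*

**Reflecting a photon from a cavity that contains a solid-state emitter implements a controlled-NOT (cNOT) gate, a basic element of quantum networks. The transition frequency of the emitter wanders, and this can be the largest source of error. Here we determine, up to constant factors, the smallest error that any single-photon protocol can reach in the presence of wandering and loss. Let $C_\sigma$ be the cooperativity formed from the wandering linewidth and the intrinsic cavity loss. The standard gate has a wandering error of order $C_\sigma^{-2/3}$, and we prove that no linear optics around the cavity improves this exponent. By flipping the qubit between reflections, we construct a gate whose wandering error is of order $C_\sigma^{-1}$. It needs no knowledge of the detuning and returns the photon in a fixed pulse shape. A causality sum rule shows that this scaling is optimal.**

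The cavity reflection gate was proposed by Duan and Kimble [1]. Kim *et al.* [2] realized it with a quantum dot (QD) in a photonic crystal cavity. They measured truth-table fidelities of 0.93–0.98 for the qubit state that is decoupled from the cavity, but only 0.58–0.61 for the coupled state. They attributed the deficit to finite cooperativity and spectral wandering. Related interfaces have since been built with atoms [3], QD spins [4] and colour centres [5].

For an emitter of known frequency, performance is set by the internal cooperativity [6,7]. A sharp limit for passive optics around such an emitter was obtained recently [8]. An unknown frequency is less well understood. Detuning adds a quadratic error to the standard gate [9]. Error-rejecting gates turn this error into photon loss [10,11], and a rejected attempt to entangle two spins can be repeated with a new photon [12]. Repeated reflections, including reflections separated by qubit flips, have been proposed to compensate for low cooperativity [13]. Optical excitation pulses can suppress or rephase wandering in emission [14,15]. To our knowledge, none of this work determines how much error wandering must cause in a qubit-photon gate.

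In this letter we answer that question for the level structure of ref. 2, with the qubit taken to be stable. State $|0\rangle$ is decoupled from the cavity. State $|1\rangle$ is coupled with strength $g$ to an excited state $|e\rangle$, whose dipole decays at rate $\gamma$. The cavity loses energy at an intrinsic rate $\kappa_i$ and through its input port at a rate $\kappa_e$. The transition has an unknown detuning $\beta$, which is constant during a gate and Gaussian with zero mean and standard deviation $\sigma$. We define

$$C_0=\frac{2g^2}{\gamma\kappa_i},\qquad C_\sigma=\frac{g^2}{\sigma\kappa_i},$$

and assume that both are at least 1. The gate error $\varepsilon$ is one minus the entanglement fidelity, averaged over $\beta$, with photon loss counted as error. A protocol may use any time-dependent passive linear optics, any number of reflections, any qubit rotations and auxiliary memories (see Methods).

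Our main result is that the least error over all such protocols satisfies

$$\max\left\{\frac{1}{6\sqrt{C_0}},\ \frac{1}{70\,C_\sigma}\right\}\ \le\ \varepsilon_{\min}\ \le\ \frac{3.3}{\sqrt{C_0}}+\frac{4.1}{C_\sigma}. \tag{1}$$

Every protocol that leaves the qubit unpulsed instead obeys

$$\varepsilon\ \ge\ \frac{1}{25\,C_\sigma^{2/3}}. \tag{2}$$

When wandering dominates, qubit flips therefore lower the error by a factor of order $C_\sigma^{1/3}$. This comparison holds against the gate of ref. 2 and against every refinement of it by filters, pulse shaping or multiple passes.

The exponent 2/3 comes from a competition. The cavity broadens the emitter to a half-width $w=2g^2/\kappa$, where $\kappa=\kappa_e+\kappa_i$. Wandering causes an error of order $\sigma^2/w^2$, which favours a large $w$. A large $w$ requires a long cavity lifetime, and so a loss of order $\kappa_iw/g^2$. Balancing the two gives $C_\sigma^{-2/3}$, for both the standard gate and the error-rejecting gate (Supplementary section 1).

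A first way past this balance combines the ideas of refs 10 and 12. The photon is split into two time bins, which are reflected on either side of a qubit flip and then recombined. One output port carries a perfect gate. The other carries the unchanged input, which is sent back for another attempt. The asymptotic error of this *recycled gate* is at most $\sqrt{16/C_0+8/C_\sigma^2}$ (Supplementary section 2). However, the number of attempts depends on $\beta$. The photon therefore leaves in a mixture of temporal modes, which degrades later interference with other photons.

Our *fixed-mode gate* removes this defect at the same order of error (Supplementary sections 3 and 4). The photon is fed slowly through a loop containing the cavity and a fixed interferometer, while the qubit is flipped periodically. In the lossless limit, the detuning then affects only the global phase of the output. This gate attains the upper bound in Eq. (1) for any value of $\kappa_e$. A version designed without knowledge of the noise distribution achieves, in the limit of a large loop and a long photon,

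$$\varepsilon(\beta)\le\frac{5}{\sqrt{C_0}}+\frac{48\,\kappa_i|\beta|}{g^2}\qquad\text{for every }\beta. \tag{3}$$

The lower bounds on the wandering error follow from causality (Supplementary sections 5 and 6). Every amplitude is an analytic function of $\beta$. As a result, the effect of the emitter, integrated over all detunings, is limited by $g^2$ times the time the photon spends in the uncoupled cavity. Covering a range $\sigma$ of detunings takes a time of order $\sigma/g^2$, during which the photon is lost at rate $\kappa_i$.

As an illustration, we evaluate our formulas with the model fitted in ref. 2. It has $g/2\pi=12.9$ GHz, $\kappa/2\pi=31.9$ GHz, $\sigma/2\pi=5.2$ GHz, $1/(2\gamma)=530$ ps and $\kappa_i=0$. For a narrowband photon and a stable qubit, a single reflection has error 0.13. The recycled gate has error 0.028, all of it photon loss, and needs 1.24 attempts on average. This gain depends on low intrinsic loss. With $\kappa_i=0.1\kappa$ the single-reflection error is 0.21, and our bound for the recycled gate is only 0.28.

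In conclusion, the least error of a single-photon gate with a wandering emitter is of order $C_0^{-1/2}+C_\sigma^{-1}$, and reaching the second term requires qubit control. The results are theoretical, and the constants in Eq. (1) do not match. The constructions assume ideal qubit pulses, lossless external optics and no pure dephasing. They need a long-lived qubit such as a spin [4], in place of the exciton of ref. 2. We have not minimized the size or duration of the fixed-mode gate. The lower bounds do not cover schemes that calibrate $\beta$ with additional light or that excite the emitter directly from the qubit levels with a laser.

**Methods**

**Allowed protocols:** There is one photon. Until it is lost, the state lies in one of two sectors. In the first, the photon occupies the cavity mode $|c\rangle$ or an external mode, and the emitter is unexcited. In the second, the photon has been absorbed. The unnormalized state obeys

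$$\dot\psi=-i\,[H(t)+\beta\Pi_e+V]\,\psi-\tfrac12L\psi, \tag{4}$$

$$V=g\,(|e\rangle\langle c,1|+|c,1\rangle\langle e|),\qquad L=\kappa_i\Pi_c+2\gamma\Pi_e .$$

Here $\Pi_c$ and $\Pi_e$ project onto $|c\rangle$ and $|e\rangle$. The control Hamiltonian $H(t)$ includes the coupling to the input port and may contain instantaneous unitaries. It is independent of $\beta$ and does not connect the two sectors. In the first sector it acts separately on light and on matter, where matter includes any auxiliary memories. In the second sector it is arbitrary, so Stark tuning and Raman storage are allowed. A protocol starts in the first sector and has any finite duration. It is *unpulsed* if $H(t)$ does not act on the qubit in the first sector.

**Gate error:** The target is a cNOT gate up to fixed single-qubit unitaries. For unpulsed protocols its control basis is $|0\rangle,|1\rangle$. The photonic and solid-state qubits each start maximally entangled with their own reference qubit, so light and matter start in a product state. Let $\Pi$ project onto the ideal output state of these four qubits and act as the identity on all other degrees of freedom. Then

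$$\varepsilon(\beta)=1-\|\Pi\psi_{\rm final}\|^2,\qquad \varepsilon=\mathbb E\,\varepsilon(\beta),$$

where $\mathbb E$ averages over $\beta$. The lower bounds use this definition. For the fixed-mode gate we also require a prescribed output pulse, which can only increase the error. Equation (1) therefore holds under either definition.

# Supplementary Material

## 1. Error of a single reflection

For a narrowband photon at the cavity frequency, input-output theory [2] gives the reflection coefficient $r=(y-1)/(y+1)$. For qubit states $|0\rangle$ and $|1\rangle$,

$$y_0=\frac{\kappa_i}{\kappa_e},\qquad y_1=\frac{\kappa_i}{\kappa_e}+\frac{w_e}{\gamma+i\beta},\qquad w_e=\frac{2g^2}{\kappa_e}. \tag{S1}$$

Define $r_\pm=(r_1\pm r_0)/2$, so that

$$r_-=\frac{\kappa_e}{\kappa}\,\frac{w}{w+\gamma+i\beta}. \tag{S2}$$

The standard gate applies $\mathrm{diag}(1,r_0,1,r_1)$ in place of $\mathrm{diag}(1,-1,1,1)$. Hence $\varepsilon(\beta)=1-|1+r_-|^2/4\le1-\mathrm{Re}\,r_-$, and

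$$\varepsilon\le\frac{\kappa_iw}{2g^2}+\frac{\gamma}{w}+\frac{\sigma^2}{w^2}.$$

Choosing $w=\max\{g\sqrt{2\gamma/\kappa_i},\ \sigma C_\sigma^{1/3}\}$ gives $\varepsilon\le2C_0^{-1/2}+1.5\,C_\sigma^{-2/3}$. The exponent in Eq. (2) is therefore attained.

The error-rejecting gate succeeds with probability $|r_-|^2$. Its leading error is $\kappa_iw/g^2+2\gamma/w+\sigma^2/w^2$, which scales in the same way.

## 2. The recycled gate

Let $X$ and $Z$ be Pauli operators on the qubit, and let $R=\mathrm{diag}(r_0,r_1)$. Split the photon equally into two time bins. Reflect the first, flip the qubit, reflect the second, and flip the qubit back. Recombining the bins gives $(XRX+R)/2=r_+$ at one port and $(XRX-R)/2=r_-Z$ at the other.

Apply this block to the component with photonic qubit value $b=0$. Then apply it to the component with $b=1$, between two Hadamard rotations of the qubit. The pulses in each block multiply to the identity, so the waiting component is unaffected. As in ref. 10, the second port carries

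$$r_-\,\big(|0\rangle\langle0|_{\rm ph}\otimes Z+|1\rangle\langle1|_{\rm ph}\otimes X\big),$$

which is $r_-$ times a cNOT gate, up to single-qubit unitaries. The first port carries $r_+$ times the input and is fed back.

As the allowed number of attempts grows, the success probability tends to $p=|r_-|^2/(1-|r_+|^2)$. This geometric series appears in ref. 12 for a spin-spin gate. From Eq. (S1),

$$1-|r_0|^2=\frac{4\kappa_e\kappa_i}{\kappa^2},\qquad 1-|r_1|^2=\frac{4\kappa_e}{\kappa^2}\,\frac{\kappa_i(\gamma^2+\beta^2)+\kappa w\gamma}{(w+\gamma)^2+\beta^2}.$$

Using $|r_+|^2+|r_-|^2=(|r_0|^2+|r_1|^2)/2$, we find

$$p=\frac1{1+\mu},\qquad \mu=\frac{2}{\kappa_ew^2}\Big\{\kappa_i\big[(w+\gamma)^2+\gamma^2+2\beta^2\big]+\kappa w\gamma\Big\}. \tag{S3}$$

By concavity, $\varepsilon\le\mathbb E\mu/(1+\mathbb E\mu)$. Choose $w^2=2\sigma^2+2\gamma g^2/\kappa_i$. As $C_0,C_\sigma\to\infty$, both $\gamma/w$ and $\kappa_i/\kappa$ vanish, and $\mathbb E\mu\sim\sqrt{16/C_0+8/C_\sigma^2}$.

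For $\kappa_i=0$, Eq. (S3) gives $p=w/(w+2\gamma)$ at every detuning. The mean number of attempts is then $[(w+\gamma)^2+\sigma^2]/[w(w+2\gamma)]$. The numbers in the main text use $w/2\pi=10.43$ GHz, $\gamma/2\pi=0.150$ GHz and

$$\mathbb E\,\frac{(w+\gamma)^2}{(w+\gamma)^2+\beta^2}=\sqrt\pi\,\nu\,e^{\nu^2}\mathrm{erfc}\,\nu\approx0.846,\qquad \nu=\frac{w+\gamma}{\sqrt2\,\sigma}.$$

## 3. Construction of the fixed-mode gate

We prescribe the field that should circulate in a loop for each detuning, and show that one interferometer sustains all of these fields. Obtaining a device from an identity between inner products, and running it by slow injection, is the transducer method of quantum query algorithms [16,17]. The telescoping sum in Eq. (S6) is in the spirit of the error reduction of ref. 18. What is specific to this work is the family of fields and the bound on its loss.

**The loop:** Each photonic qubit value $b$ has its own loop, holding two groups of time bins, I and II. For now each group has countably many bins. A fixed interferometer divides the input into $K$ pulses of amplitude $K^{-1/2}$. Each of $K$ rounds has three steps:

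1. Reflect the bins of group I one at a time, then flip the qubit.
2. Reflect the bins of group II one at a time, then flip the qubit back.
3. Mix the loop with the next input pulse in a passive network $W_b$, which emits one output pulse.

The $K$ output pulses are finally recombined by the inverse interferometer. If the qubit starts in $s=1$, the emitter is coupled during group I only. If it starts in $s=0$, the emitter is coupled during group II only.

Let $O$ describe steps 1 and 2, with a fixed phase plate so that each bin is multiplied by $-r$. Let $O^\circ$ be its value at $\kappa_i=\gamma=0$. Then $O^\circ$ multiplies an uncoupled bin by 1 and a coupled bin by $(i\beta-w_e)/(i\beta+w_e)$. We describe a loop field $x$ by two vectors $v$ and $j$:

$$x=\frac{v+w_ej}{\sqrt{2w_e}},\qquad O^\circ x=\frac{v-w_ej}{\sqrt{2w_e}}.$$

Here $j=0$ on uncoupled bins and $v=i\beta j$ on coupled bins. Up to phases, $v/g$ is the cavity amplitude and $j$ is the emitter amplitude.

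Below, a prime denotes a quantity evaluated for a second input $(\beta',s')$, and a bar denotes complex conjugation. Expanding the inner products gives

$$\langle x'|x\rangle-\langle (O^\circ x)'|O^\circ x\rangle=\langle v'|j\rangle+\langle j'|v\rangle. \tag{S4}$$

**Two families of vectors:** Fix a frequency $a>0$. For $k\ge1$ let $a_k=4^{k-1}a$ and

$$A_k=\prod_{l=1}^{k}\frac{a_l-i\beta}{a_l+i\beta},\qquad q_k=\frac{\sqrt{2a_k}}{a_k+i\beta}\,A_{k-1},\qquad z_k=\frac{i\beta}{a_k+i\beta},\qquad \rho_k=\prod_{l=1}^{k}z_l,$$

with $A_0=\rho_0=1$. For real $\beta$, $A_k$ converges to a phase factor $A(\beta)$, and $\rho_k$ tends to zero faster than any geometric sequence. The vector $q=(q_k)$ satisfies

$$\|q\|^2=\sum_k\frac{2a_k}{a_k^2+\beta^2}\le\frac{8}{3a}.$$

Direct calculation gives $\bar A'_{k-1}A_{k-1}-\bar A'_kA_k=i(\beta-\beta')\bar q'_kq_k$. Summing over $k$,

$$i(\beta-\beta')\langle q'|q\rangle=1-\bar A'A. \tag{S5}$$

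The $q_k$ are the classical Takenaka–Malmquist functions, orthonormal for the measure $d\beta/2\pi$. Indeed, for $l>k$ the product $\bar q_kq_l$ is a rational function that decays as $\beta^{-2}$ and has no pole in the lower half-plane. By counting dimensions, $q_1,\dots,q_k$ span the polynomials of degree below $k$ divided by $\prod_{l\le k}(a_l+i\beta)$.

The function $\rho_{k-1}-\rho_k=\rho_{k-1}a_k/(a_k+i\beta)$ lies in this span. There is therefore a vector $f_k$, independent of $\beta$, with

$$\langle f_k|q\rangle=\rho_{k-1}-\rho_k,\qquad \|f_k\|^2=\int|\rho_{k-1}-\rho_k|^2\,\frac{d\beta}{2\pi}\le\frac{a_k}{2}.$$

Define $m=\tfrac12\sum_k(\rho_{k-1}+\rho_k)f_k$, which converges absolutely. Then

$$\langle m'|q\rangle+\langle q'|m\rangle=\sum_k\big(\bar\rho'_{k-1}\rho_{k-1}-\bar\rho'_k\rho_k\big)=1. \tag{S6}$$

**The circulating fields:** For a phase factor $\zeta$, let $u_\zeta=m+\zeta(i\beta q-m)$. In loop $b$ take $\zeta=(-1)^bi$, and prescribe the following fields and output amplitudes.

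| Qubit state | $(v,j)$ on group I | $(v,j)$ on group II | Output $o$ |
|---|---|---|---|
| $s=0$ | $(u_{\bar\zeta},\,0)$ | $(i\beta q,\,q)$ | $A$ |
| $s=1$ | $(i\beta q,\,q)$ | $(u_\zeta,\,0)$ | $\zeta A$ |

For $s'=s$, the right side of Eq. (S4) equals $1-\bar A'A$ by Eq. (S5). For $s'=0$ and $s=1$, Eqs (S5) and (S6) give

$$\langle u'_{\bar\zeta}|q\rangle+\langle q'|u_\zeta\rangle=(1-\zeta)+\zeta(1-\bar A'A)=1-\zeta\bar A'A.$$

The remaining case follows by conjugation. Thus, for all pairs of inputs,

$$1+\langle(O^\circ x)'|O^\circ x\rangle=\bar o'o+\langle x'|x\rangle.$$

The map $(1,O^\circ x)\mapsto(o,x)$ therefore preserves inner products. It extends to an isometry on the closed span of these vectors over all real $\beta$ and both values of $s$. We define $W_b$ to be this isometry, extended by zero on the orthogonal complement. It depends on neither $\beta$ nor $s$.

Suppose that the lossless loop initially holds $x/\sqrt K$. It then holds the same field after every round and emits the amplitude $o/\sqrt K$ each time. In the basis $sb=00,01,10,11$, the operation is $A(\beta)\,\mathrm{diag}(1,1,i,-i)$. This is a cNOT gate up to fixed single-qubit unitaries and a global phase.

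## 4. Error of the fixed-mode gate

**Loss in one reflection:** Let $r^\circ$ and $y^\circ$ be the lossless values of $r$ and $y$. From $r=(y-1)/(y+1)$,

$$\frac{|r-r^\circ|^2}{1-|r|^2}=\frac{|y-y^\circ|^2}{|1+y^\circ|^2\,\mathrm{Re}\,y}.$$

For an uncoupled bin this ratio is $\kappa_i/\kappa_e$. For a coupled bin, the Cauchy–Schwarz inequality applied to the two terms of $y_1$ gives $|y-y^\circ|^2/\mathrm{Re}\,y\le\kappa_i/\kappa_e+w_e\gamma/\beta^2$. In both cases, bin $n$ has $|x_n|^2/|1+y^\circ|^2=|v_n|^2/2w_e$. Hence

$$|r-r^\circ|^2|x_n|^2\le\frac14\left(\frac{\kappa_i}{g^2}|v_n|^2+2\gamma|j_n|^2\right)(1-|r|^2),$$

where the case $\beta=0$ follows by continuity. Set $\Lambda=\kappa_i\|v\|^2/g^2+2\gamma\|j\|^2$. Applying the Cauchy–Schwarz inequality over bins gives, for any loop field $\tilde x$,

$$|\langle O^\circ x|O\tilde x\rangle-\langle x|\tilde x\rangle|\le\tfrac12\sqrt{\Lambda\,(\|\tilde x\|^2-\|O\tilde x\|^2)}. \tag{S7}$$

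**Loss in the whole gate:** Compare a lossless run with a lossy run, both started with $x/\sqrt K$ in the loop. Their initial overlap and squared norms equal $N=1+\|x\|^2/K$.

The network $W_b$ does not change the overlap, because the lossless vector lies in the subspace on which $W_b$ is isometric. Let $\ell$ be the total squared norm that the lossy run loses in reflections. Summing Eq. (S7) over the $K$ rounds, the final overlap differs from $N$ by an amount $\Delta\le\frac12\sqrt{\Lambda\ell}$. The squared distance between the two final states is at most $2\Delta-\ell$, so $\ell\le2\Delta$. It follows that $\Delta\le\Lambda/2$.

The actual gate starts with an empty loop and discards the loop at the end. Since the evolution is a contraction, these changes alter the overlap by $O(\|x\|/\sqrt K)$. The amplitude $\alpha_{sb}$ in the prescribed output pulse therefore satisfies

$$\limsup_{K\to\infty}|\bar o_{sb}\alpha_{sb}-1|\le\Lambda_{sb}/2.$$

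The fidelity is $|\frac14\sum_{s,b}\bar o_{sb}\alpha_{sb}|^2$. Hence $\limsup_K\varepsilon(\beta)\le\Lambda_{\rm av}$, where $\Lambda_{\rm av}$ is the mean of $\Lambda$ over the four basis states.

**Size of the fields:** The vectors $u_i$ and $u_{-i}$ occur equally often. Their mean squared norm is

$$2\|m\|^2+\beta^2\|q\|^2+2\beta\,\mathrm{Im}\langle m|q\rangle .$$

The last term is not positive, because

$$\mathrm{Im}\langle m|q\rangle=\sum_k\mathrm{Im}(\bar\rho_k\rho_{k-1})=-\beta\sum_k\frac{|\rho_{k-1}|^2a_k}{a_k^2+\beta^2}.$$

The triangle inequality gives $\|m\|\le S/\sqrt8$, where $S=\sum_k|\rho_{k-1}+\rho_k|\sqrt{a_k}$. Therefore

$$\Lambda_{\rm av}\le\frac{\kappa_i}{g^2}\left(\frac{S^2}{4}+2\beta^2\|q\|^2\right)+\frac{16\gamma}{3a}. \tag{S8}$$

**Gaussian wandering:** We have $|1+z_k|^2\le1+3\beta^2/a_k^2$. For $k\ge2$ this implies $|z_{k-1}||1+z_k|\le|\beta|/a_{k-1}$. The first term of $S$ is thus at most $\sqrt{a(1+3\beta^2/a^2)}$. For $n\ge1$, term $n+1$ is at most $2^{2n-n^2}(|\beta|/a)^n\sqrt a$.

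Let $\tau=\sigma/a$ and suppose that $\tau\le1/5$. Minkowski's inequality gives

$$\sqrt{\mathbb ES^2/a}\ \le\ 1+\tfrac32\tau^2+\sum_{n\ge1}2^{2n-n^2}\sqrt{(2n-1)!!}\;\tau^n\ \le\ 1+2.7\tau .$$

In the last step, the sum begins $2\tau+\sqrt3\tau^2$, and each later term is less than 0.06 times the one before. Equation (S8) becomes

$$\mathbb E\Lambda_{\rm av}\le\frac{\kappa_i}{g^2}\left(\frac a4+1.35\,\sigma+\frac{7.2\,\sigma^2}{a}\right)+\frac{16\gamma}{3a}.$$

Choose $a=2\sqrt{7.2\,\sigma^2+16\gamma g^2/(3\kappa_i)}$, for which $\tau<1/5$. Then

$$\mathbb E\Lambda_{\rm av}\le\frac{1.35}{C_\sigma}+\sqrt{\frac{7.2}{C_\sigma^2}+\frac{32}{3C_0}}\le\frac{3.27}{\sqrt{C_0}}+\frac{4.04}{C_\sigma}. \tag{S9}$$

**Finite resources:** Since $0\le\varepsilon(\beta)\le1$, Fatou's lemma gives $\limsup_K\varepsilon\le\mathbb E\Lambda_{\rm av}$. Fix a large $K$ and restrict $W_b$ to the first $n$ bins of each group. The result is a finite contraction matrix. It can be built from beam splitters, phase shifters and discarded ports, by embedding it in a unitary [19].

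These restrictions converge strongly to $W_b$ as $n\to\infty$, so the output amplitudes converge for each $\beta$. For fixed $K$ and $n$ there are finitely many reflections. Each converges in norm to its narrowband limit as the pulses are lengthened. By dominated convergence, a finite protocol comes arbitrarily close to the bound (S9). This proves the upper bound in Eq. (1).

**Arbitrary detuning:** Let $t_k=a_k/|\beta|$. The sequence has ratio 4, so summing geometric series on either side of 1 gives

$$\sum_k\min(t_k^{1/2},t_k^{-1/2})\le3,\qquad \sum_k\min(t_k,t_k^{-1})\le\tfrac53 .$$

Using $|\rho_k|\le\min(1,1/t_k)$, we obtain

$$S\le\sqrt a+3\sum_{k\ge1}|\rho_k|\sqrt{a_k}\le\sqrt a+9\sqrt{|\beta|},\qquad \beta^2\|q\|^2\le\tfrac{10}3|\beta| .$$

Both bounds also hold at $\beta=0$. Equation (S8) gives $\Lambda_{\rm av}\le\kappa_i(a/2+48|\beta|)/g^2+16\gamma/(3a)$. Taking $a=g\sqrt{32\gamma/(3\kappa_i)}$ proves Eq. (3).

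## 5. Lower bound for all protocols

We compare a protocol with a copy of itself in which $g=0$. Arguments of this kind are familiar from query complexity [20] and absorption-free discrimination [21]. The sum rule below is of the Bode–Fano type [22], with the emitter detuning in place of the signal frequency.

Write $T_c=\int\|\Pi_c\psi\|^2dt$ and $T_e=\int\|\Pi_e\psi\|^2dt$. Since loss counts as error, Eq. (4) gives

$$\kappa_iT_c+2\gamma T_e\le\varepsilon(\beta). \tag{S10}$$

**Reference evolution:** Let $\phi$ evolve from the same initial state and under the same controls, but with $g=0$ and cavity loss $\kappa_i+\lambda$, where $\lambda>0$. It is independent of $\beta$. Its cavity time $T_\phi=\int\|\Pi_c\phi\|^2dt$ is at most $1/\lambda$.

The state $\phi$ remains a product of light and matter. The ideal output has two Schmidt coefficients equal to $1/\sqrt2$ across this division, so $\|\Pi\phi\|\le\|(1-\Pi)\phi\|$ at the final time.

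The function $\xi\mapsto(\|\Pi\xi\|-\|(1-\Pi)\xi\|)/\sqrt2$ has Lipschitz constant 1. It is at most zero at $\phi$, and at least $(\sqrt{1-\varepsilon(\beta)}-\sqrt{\varepsilon(\beta)})/\sqrt2$ at $\psi$. The final states therefore satisfy

$$\|\psi-\phi\|^2\ge\tfrac12-\sqrt{\varepsilon(\beta)}, \tag{S11}$$

which is trivial when $\varepsilon(\beta)>1/4$.

**Limit set by $C_0$:** Subtract the equations of motion and drop the dissipation common to both. Since $\langle\psi|V|\psi\rangle$ is real and $\Pi_e\phi=0$,

$$\frac{d}{dt}\|\psi-\phi\|^2\le\|\Pi_c\phi\|\big(\lambda\|\Pi_c\psi\|+2g\|\Pi_e\psi\|\big)-\lambda\|\Pi_c\phi\|^2\le\frac{(\lambda\|\Pi_c\psi\|+2g\|\Pi_e\psi\|)^2}{4\lambda}.$$

The time integral is at most $(\lambda\sqrt{T_c}+2g\sqrt{T_e})^2/4\lambda$. Its infimum over $\lambda$ is $2g\sqrt{T_cT_e}$, which is at most $\varepsilon(\beta)\sqrt{C_0}/2$ by Eq. (S10). Equation (S11) then gives

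$$1\le2\sqrt{\varepsilon(\beta)}+\sqrt{C_0}\,\varepsilon(\beta).$$

Since $2/\sqrt6+1/6<1$ and $C_0\ge1$, we obtain $\varepsilon(\beta)\ge1/(6\sqrt{C_0})$.

**Sum rule:** Let $\tilde\psi$ evolve with the true coupling $g$ and with the same loss operator $\tilde L=L+\lambda\Pi_c$ as $\phi$. Here $\lambda=0$ is also allowed. Define their overlap, including the parts that have been lost:

$$F(\beta)=\langle\phi|\tilde\psi\rangle_{\rm final}+\int\langle\phi|\tilde L|\tilde\psi\rangle\,dt=1-i\int\langle\phi|V|\tilde\psi\rangle\,dt .$$

The second form follows by differentiating $\langle\phi|\tilde\psi\rangle$. The Dyson series in the bounded term $\beta\Pi_e$ shows that $F$ is entire.

For $\mathrm{Im}\,\beta=-Y\le0$ the emitter has extra damping. Writing $\tilde T_e$ for the excited-state time of $\tilde\psi$, the balance of norm reads

$$\|\tilde\psi\|^2_{\rm final}+\int\langle\tilde\psi|\tilde L|\tilde\psi\rangle\,dt=1-2Y\tilde T_e .$$

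The Cauchy–Schwarz inequality, applied to the two forms of $F$, gives $|F|^2\le1-2Y\tilde T_e$ and $|1-F|^2\le g^2T_\phi\tilde T_e$. Since $1-|F|^2\le2|1-F|$, we conclude that

$$|F|\le1\ \text{ for }\ \mathrm{Im}\,\beta\le0,\qquad |1-F(-iY)|\le\frac{g^2T_\phi}{Y}. \tag{S12}$$

Now let $h$ be any function that is bounded and analytic in the lower half-plane, continuous up to the real axis, and has $\mathrm{Re}\,h\ge0$. Poisson's formula and monotone convergence give

$$\int\mathrm{Re}\,h(\beta)\,d\beta=\pi\lim_{Y\to\infty}Y\,\mathrm{Re}\,h(-iY). \tag{S13}$$

For real $\beta$, the final states satisfy $\|\tilde\psi-\phi\|^2\le2\,\mathrm{Re}(1-F)$. Taking $h=1-F$ yields the sum rule

$$\int\|\tilde\psi-\phi\|^2\,d\beta\le2\pi g^2T_\phi . \tag{S14}$$

**Limit set by $C_\sigma$:** The extra loss changes the actual evolution at a rate

$$\frac d{dt}\|\psi-\tilde\psi\|^2\le\lambda\|\Pi_c\tilde\psi\|\big(\|\Pi_c\psi\|-\|\Pi_c\tilde\psi\|\big)\le\frac\lambda4\|\Pi_c\psi\|^2 .$$

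Let $P_{\max}$ be the maximum of the probability density of $\beta$. Equations (S10) and (S14) and the triangle inequality give

$$\sqrt{\mathbb E\|\psi-\phi\|^2}\le\sqrt{\frac{\lambda\varepsilon}{4\kappa_i}}+\sqrt{\frac{2\pi g^2P_{\max}}{\lambda}} .$$

The infimum over $\lambda$ of the squared right side is $\sqrt{M\varepsilon}$, where $M=8\pi g^2P_{\max}/\kappa_i$. By Eq. (S11) and concavity, the squared left side is at least $\frac12-\sqrt\varepsilon$. Hence, for any bounded density,

$$\varepsilon\ge\frac{1}{4(1+\sqrt M)^2}. \tag{S15}$$

For the Gaussian, $M=4\sqrt{2\pi}\,C_\sigma<10.03\,C_\sigma$. With $C_\sigma\ge1$ this gives $\varepsilon\ge1/(70\,C_\sigma)$, which completes the proof of Eq. (1). Applied to a uniform density, Eq. (S15) also shows that the linear dependence on detuning in Eq. (3) is optimal.

## 6. Lower bound for an unpulsed qubit

The target has the form $\sum_s|s\rangle\langle s|\otimes U_s$, where $U_0^\dagger U_1$ has two opposite eigenvalues. Use its eigenvectors as the photonic basis $|b\rangle$. Let $\psi_{sb}$ be the final state for input $|s\rangle|b\rangle$, and let $\theta_{sb}=|s\rangle U_s|b\rangle$ be the ideal output.

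Define $\chi=\frac14\sum_{s,b}\langle\theta_{sb}|\psi_{sb}\rangle$, a vector in the remaining degrees of freedom. Its squared norm is $1-\varepsilon(\beta)$. Expanding the squares shows that the nonnegative numbers

$$D_{sb}=\|\psi_{sb}-\theta_{sb}\otimes\chi\|^2+1-\|\psi_{sb}\|^2$$

sum to $4\varepsilon(\beta)$.

Fix a value of $b$ whose eigenvalue $\zeta$ has $\mathrm{Re}\,\zeta\le0$, so that $|1-\zeta|\ge\sqrt2$. Apply Eq. (S12) with $\lambda=0$ to the input $|1\rangle|b\rangle$. Because the qubit is unpulsed, the reference $\phi$ is the actual evolution of $|0\rangle|b\rangle$ with the qubit label changed. Thus $\kappa_iT_\phi\le D_{0b}\le4\varepsilon(\beta)$ for every $\beta$. Also,

$$2-2\,\mathrm{Re}(\bar\zeta F)=\|\psi-\zeta\phi\|_{\rm final}^2+\int\|L^{1/2}(\psi-\zeta\phi)\|^2dt\le2D_{1b}+2D_{0b}.$$

Since $|F|\le1$, these relations give

$$T_\phi\le\frac{4\varepsilon}{\kappa_i},\qquad |F(\beta)-\zeta|^2\le8\,\varepsilon(\beta). \tag{S16}$$

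We now show that $F$ cannot stay close to $\zeta$ over a wide range of detunings. The argument follows a standard proof of Kolmogorov's weak-type inequality. For $t>0$ define

$$Q=\frac{\zeta+F}{\zeta-F}-\frac{\zeta+1}{\zeta-1}=2\zeta\left(\frac1{\zeta-F}-\frac1{\zeta-1}\right),\qquad h=\frac{Q}{Q+t}.$$

The subtracted constant is imaginary, so $\mathrm{Re}\,Q\ge0$ in the lower half-plane. The function $h$, set equal to 1 where $F=\zeta$, therefore meets the conditions of Eq. (S13). Moreover, $\mathrm{Re}\,h\ge1/2$ wherever $|Q|\ge t$.

By Eq. (S12) and $|1-\zeta|^2\ge2$, we have $\limsup_{Y\to\infty}Y|h(-iY)|\le g^2T_\phi/t$. The real detunings with $|Q|\ge t$ thus have measure at most $2\pi g^2T_\phi/t$. With Eq. (S16), this gives

$$\mathrm{Prob}(|Q|\ge t)\le\frac{M\varepsilon}{t}. \tag{S17}$$

Suppose that $\varepsilon\le\varepsilon_*=1/(25\,C_\sigma^{2/3})$. By Markov's inequality, $\varepsilon(\beta)\le2\varepsilon_*$ with probability at least $1/2$. For these detunings $|F-\zeta|\le4\sqrt{\varepsilon_*}$, and so

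$$|Q|\ge\frac1{2\sqrt{\varepsilon_*}}-\sqrt2=\tfrac52C_\sigma^{1/3}-\sqrt2\ \ge\ C_\sigma^{1/3}.$$

With $t=C_\sigma^{1/3}$, however, Eq. (S17) bounds the probability of this event by $10.03/25<1/2$. This contradiction proves Eq. (2).
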